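\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sw}{\mathcal S}
\newcommand{\Qo}{\mathsf Q}
\newcommand{\de}{\,{\rm d}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A signal that no finite set of fractional Fourier transforms determines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We exhibit an explicit function $\psi_*\in L^2(\R)$ whose phase cannot be retrieved from any finite set of fractional Fourier transforms. However the angles $\theta_1,\ldots,\theta_N$ are chosen, infinitely many pairwise nonproportional signals have the intensities $|F_{\theta_1}\psi_*|^2,\ldots,|F_{\theta_N}\psi_*|^2$. The same holds for the sum of $\psi_*$ and any Schwartz function. Earlier counterexamples were constructed after the angles had been fixed. In quantum mechanical terms, there is a dense set of pure states which finitely many quadratures fail to determine even if they are selected at random, adaptively, or with full knowledge of the state. In the opposite direction, we prove that any three quadratures determine a generic pure state, in the sense of Baire, among all states, pure or mixed. Whether every state of finite energy is determined by some finite set of quadratures remains open.
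\end{abstract}

\section{Introduction}

A detector usually records the modulus of a wave and loses its phase. The phase retrieval problem asks when this loss can be repaired. Its best known quantum instance is Pauli's question whether the position and momentum distributions fix the wave function \cite{Pauli}. They do not \cite{Reichenbach}, and one therefore looks for further measurements that do.

The natural candidates are the intensities $|F_\theta\psi|^2$ of the fractional Fourier transforms. They are the data of homodyne tomography and of Fresnel diffraction. A dense set of angles determines every state \cite{KLP}, and so does an interval of angles if the state is pure \cite{PRT}. Jaming \cite{Jaming} proved uniqueness from few angles within several special classes of signals, and proposed a fractional Fourier transform as a candidate for completing Pauli's pair. Carmeli, Heinosaari, Schultz and Toigo \cite{CHST} showed that no three angles work for all signals, and left the case of four open. Andreys and Jaming \cite{AJ} ruled out finite sets of angles with rational cotangents. Very recently Fang and Hou \cite{FH} ruled out every finite set. The obstruction depends on the kind of measurement, since position together with one specially constructed observable does determine every pure state \cite{LOPT}.

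In all these negative results the angles come first, and both of the indistinguishable signals are then built to suit them. In an experiment the order is the reverse. The signal is given, and the angles are picked afterwards, perhaps at random or in the light of the data already collected. One could thus still hope that \emph{every signal is determined by some finite set of angles}, which would give a positive answer, signal by signal, to \cite[Problem 1(ii)]{Jaming}. Of course a counterexample built for one set of angles may well be resolved by another.

In this Letter we show that this hope is also unfounded. Put $\jb x=(100+x^2)^{1/2}$ and
\begin{equation}\label{eq:psi}
\psi_*(x)=\frac{\exp\big(ix^2\log\jb x\big)}{2\,\jb x^{1/2}(\log\jb x)^{1/2}(\log\log\jb x)^{3/4}} .
\end{equation}
We prove that no finite set of angles determines $\psi_*$, or $\psi_*+h$ for any Schwartz function $h$ (Theorem \ref{thm:main}). This contains the nonuniqueness of \cite{CHST,FH}, with the quantifiers exchanged. We also prove that such signals, although dense, are exceptional: any three angles determine a generic pure state, even among mixed states (Theorem \ref{thm:generic}).

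We obtain the partners of $\psi_*$ by increasing the norm of a signal whose intensities stay below the prescribed ones. The general scheme goes back to Nash \cite{Nash}; see also \cite{DS}. The idea of correcting one intensity by a chirp that the other angles see far away is taken from Fang and Hou \cite{FH}, and approximate prescription of intensities appears in \cite{AJ}. In \cite{FH} the mass added far away is harmless, because it is added to both signals. Here one signal is fixed, so this mass has to fit under tails that are already given. The new ingredient is a packing of segments in phase space which makes it fit with room to spare (Proposition \ref{prop:packing}).

\section{Quantum mechanical formulation of the problem}

A \emph{state} is a positive operator $\varrho$ of trace one on $L^2(\R)$. It is \emph{pure} if $\varrho=\kb\psi\psi$ for a unit vector $\psi$. Inner products are linear in the second argument. The fractional Fourier transform acts on the Hermite functions by $F_\theta h_n=e^{-in\theta}h_n$. For $\theta\notin\pi\Z$,
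\begin{equation}\label{eq:kernel}
(F_\theta\psi)(y)=c_\theta\int\exp\Big(\frac i2(x^2+y^2)\cot\theta-\frac{ixy}{\sin\theta}\Big)\psi(x)\de x,
\qquad |c_\theta|=|2\pi\sin\theta|^{-1/2}.
\end{equation}
Let $Q$ and $P$ be the position and momentum operators. The rotated quadrature $Q_\theta=Q\cos\theta+P\sin\theta$ equals $F_\theta^*QF_\theta$. We write $\Qo_\theta$ for its spectral measure. Its distribution in the state $\kb\psi\psi$ has density $|F_\theta\psi|^2$. Since $Q_{\theta+\pi}=-Q_\theta$, we only consider $\theta\in[0,\pi)$.

\begin{definition}
A set of angles $\Theta$ \emph{determines} a pure state $\varrho$ if no other pure state has the same distributions of $Q_\theta$ for all $\theta\in\Theta$. It determines $\varrho$ \emph{among all states} if no other state, pure or mixed, has these distributions.
\end{definition}

Informational completeness with respect to pure states, the property studied in \cite{CHST}, means that one set $\Theta$ determines every pure state. We are concerned with one state at a time. We shall use the following standard compactness property.

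\begin{proposition}\label{prop:compact}
Let $\theta_1\neq\theta_2$. If the distributions of $Q_{\theta_1}$ and $Q_{\theta_2}$ in a sequence of states are uniformly tight, then a subsequence converges in trace norm. Likewise, a bounded sequence of vectors $g_n$ has a convergent subsequence if the measures $|F_{\theta_j}g_n|^2\de y$, $j=1,2$, are uniformly tight.
\end{proposition}

\begin{proof}
By \eqref{eq:kernel}, the operator $K=\Qo_{\theta_1}([-R,R])\Qo_{\theta_2}([-R,R])$ is Hilbert--Schmidt. For large $R$ the norms $\|g_n-Kg_n\|$ are uniformly small, and the vectors $Kg_n$ form a relatively compact set. For states $\varrho_n$, the Hilbert--Schmidt norms of $(I-K)\varrho_n^{1/2}$ are uniformly small. Hence $\varrho_n$ is uniformly close in trace norm to $K\varrho_nK^*$, and these operators form a relatively compact set.
\end{proof}

\section{Rotated quadrature observables}

We fix $N\geq2$ distinct angles $\theta_1,\ldots,\theta_N\in[0,\pi)$ and write $F_j=F_{\theta_j}$. Constants $C,c>0$ may depend on these angles. The classical counterpart of $Q_{\theta_j}$ is the projection
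$$
y_j(z)=q\cos\theta_j+p\sin\theta_j,\qquad z=(q,p)\in\R^2 .
$$
Let $\Sw$ be the Schwartz space. We measure the size of $v\in\Sw$ by means of $H=Q^2+P^2$, which commutes with every $F_\theta$. The usual elliptic and Sobolev estimates give
\begin{equation}\label{eq:H}
\|v\|+\|Q_\theta^2v\|+\sup_y\big(\jb y|F_\theta v(y)|+|(F_\theta v)'(y)|\big)\leq C\|Hv\| .
\end{equation}
Error terms will be measured in the norm $\|e\|_*=\sup_y\jb y\big(|e(y)|+|e'(y)|+|e''(y)|\big)$.

Our first observation is that the $N$ transforms can be prescribed independently on a bounded interval. It will allow us to deal with the zeros of the intensities.

\begin{proposition}\label{prop:interpolation}
For every compact interval $K$ there is a constant $C$ with the following property. Given $e_1,\ldots,e_N\in\Sw$, there is $u\in\Sw$ such that $F_ju=e_j$ on $K$ for all $j$, and $\|Hu\|\leq C\max_j\|e_j\|_*$.
\end{proposition}

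\begin{proof}
Take $\xi\in C_c^\infty(\R)$ with $0\leq\xi\leq1$ and $\xi=1$ on $K$. Define an operator on $L^2(\R)^N$ by
$$
(Gv)_j=v_j+\sum_{k\neq j}\xi F_jF_k^*\xi v_k .
$$
The kernel of $G-I$ is smooth and compactly supported, and
$$
\ip v{Gv}=\sum_j\int(1-\xi^2)|v_j|^2+\Big\|\sum_kF_k^*\xi v_k\Big\|^2 .
$$
Suppose that $Gv=0$, so that $\sum_kF_k^*\xi v_k=0$. Applying $F_\alpha$ with $\alpha\notin\{\theta_1,\ldots,\theta_N\}+\pi\Z$, we get an identity $\sum_ke^{ic_kx^2}E_k(x)=0$. Here the $c_k$ are distinct real numbers, and $E_k$ is an entire function of exponential type which vanishes identically only if $\xi v_k=0$. Such terms are independent (cf.\ \cite{Maretzke}). Indeed, if $c_k$ is the smallest coefficient with $E_k\neq0$, then $|E_k(te^{i\pi/4})|\leq Ce^{-ct^2}$ for $t>0$, which is impossible for a nonzero function of exponential type. Thus $\xi v_k=0$ for all $k$, and then $v=Gv=0$.

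By the Fredholm alternative $G$ is invertible. Solve $(Gv)_j=\xi e_j$. The equation shows that $v_j$ is smooth and supported in the support of $\xi$, with $C^2$ norm at most $C\max_k\|e_k\|_*$. The function $u=\sum_kF_k^*\xi v_k$ has the required properties.
\end{proof}

Next we associate a wave packet with a segment $\sigma$ of the phase plane. Its $j$th intensity is almost the uniform distribution on the interval $\sigma_j=y_j(\sigma)$.

\begin{proposition}\label{prop:packet}
Fix $0<\eps<1$ and an integer $n\geq1$, and let $X\geq R$ with $R$ sufficiently large. Let $\sigma$ be a segment of length $\ell\geq1$ in the disc $|z|\leq X$, such that $\ell\,|\sigma_j|\geq R$ for all $j$. Then there is $\nu\in\Sw$ with $1-\eps\leq\|\nu\|^2\leq1$, $\|H\nu\|\leq CX^2$ and $F_j\nu=m_j+e_j$, where $m_j$ is smooth and supported in the interior of $\sigma_j$, and
$$
|m_j|\leq(1+\eps)|\sigma_j|^{-1/2},\qquad \|e_j\|_*\leq CX^4R^{-n}.
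$$
The constant $C$ depends only on $\eps$ and $n$.
\end{proposition}

\begin{proof}
Choose $\chi\in C_c^\infty(-\frac12,\frac12)$ with $0\leq\chi\leq1$ and $\|\chi\|^2\geq1-\eps$, and put $\chi_\ell(x)=\ell^{-1/2}\chi(x/\ell)$. Let $\sigma$ have midpoint $z=(q,p)$ and direction $(\cos\phi,\sin\phi)$. Define
$$
\nu=e^{-iqP+ipQ}F_\phi^*\chi_\ell .
$$
The bounds on $\|\nu\|$ and $\|H\nu\|$ are clear. For $\alpha=\theta_j-\phi$ we have $|\sigma_j|=\ell|\cos\alpha|$. Completing the square in \eqref{eq:kernel} gives, up to a constant phase,
$$
F_\alpha\chi_\ell(y)=|\sigma_j|^{-1/2}e^{-\frac i2y^2\tan\alpha}\big(e^{-i\tau P^2/2}\chi\big)\Big(\frac y{\ell\cos\alpha}\Big),
\qquad\tau=\frac{\tan\alpha}{\ell^2}.
$$
The function $F_j\nu$ is obtained from this one by a translation by $y_j(z)$ and a modulation of frequency at most $X$. Note that $|\tau|\leq(\ell|\sigma_j|)^{-1}\leq1/R$.

Expand $e^{-i\tau P^2/2}\chi$ in powers of $\tau$. The Taylor polynomial of degree $n-1$ is supported in the support of $\chi$ and equals $\chi+O(1/R)$. It gives $m_j$. The remainder is $O(R^{-n})$ in each Schwartz seminorm, and gives $e_j$. Since $\ell\leq2X$ and $|\sigma_j|\geq(2X)^{-1}$, the prefactor contributes at most $CX^{1/2}$ to $\|e_j\|_*$, while the weight $\jb y$ and each of the two derivatives contribute at most $CX$.
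\end{proof}

A segment on a ray through the origin has nondegenerate projections whose logarithmic lengths are all equal. The only exception occurs when the ray lies in the kernel of some $y_j$. Such an exceptional segment takes up room in only $N-1$ of the projections. The next proposition turns this saving into a net gain: we can pack radial segments, with disjoint projections, to a logarithmic density strictly greater than one.

\begin{proposition}\label{prop:packing}
Let $b=1/(4N^2)$. For all sufficiently small $\lambda>0$ there are $L\geq N$, unit vectors $z_1,\ldots,z_L\in\R^2$ and intervals $J_1,\ldots,J_L$ of length less than $\lambda$ such that:
\begin{enumerate}
\item[(a)] $y_j(z_i)=0$ if and only if $i=j$;
\item[(b)] for each $j\leq N$, the intervals $J_i+n\lambda+\log|y_j(z_i)|$, with $i\neq j$ and $n\in\Z$, have disjoint interiors;
\item[(c)] $|J_i|=b\lambda$ for $i\leq N$, and $\sum_{i=1}^L|J_i|\geq(1+b/2)\lambda$.
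\end{enumerate}
\end{proposition}

\begin{proof}
We divide by $\lambda$ and work on $N$ copies of the circle $\R/\Z$. For $i\leq N$, let $z_i$ be a unit vector in the kernel of $y_i$. Choose $\alpha_1,\ldots,\alpha_N$ one after the other so that, for each $j$, the points
$$
\alpha_i+\lambda^{-1}\log|y_j(z_i)|,\qquad i\neq j,\ i\leq N,
$$
have mutual distances greater than $b$ in $\R/\Z$. This is possible because each choice has to avoid a set of measure at most $2bN^2=1/2$. Put $J_i=\lambda[\alpha_i,\alpha_i+b]$. These intervals occupy $N-1$ disjoint arcs of length $b$ on each circle.

Let $d=b/(2N+2)$. In the unoccupied part of each circle we can find the same number $K\geq(1-(N-1)b)/d-N$ of arcs of length $d$ with disjoint interiors. Denote the $k$th arc on the $j$th circle by $[\gamma_{kj},\gamma_{kj}+d]$.

We claim that, as $\lambda\to0$, the curve
$$
\phi\longmapsto\big(\lambda^{-1}\log|\cos(\phi-\theta_j)|\big)_{j=1}^N
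$$
becomes equidistributed in $(\R/\Z)^N$. For a nonzero $\kappa\in\Z^N$, the function $S(\phi)=\sum_j\kappa_j\log|\cos(\phi-\theta_j)|$ is analytic away from finitely many points. It is not constant on any arc, because the cosines have distinct zeros. It therefore maps Lebesgue measure to an absolutely continuous measure, and $\int_0^\pi e^{2\pi iS(\phi)/\lambda}\de\phi\to0$ by the Riemann--Lebesgue lemma. The claim follows from Weyl's criterion.

For small $\lambda$ the curve thus meets every cube of side $d^2$. So for each $k\leq K$ there is a unit vector $z_{N+k}$ with
$$
\lambda^{-1}\log|y_j(z_{N+k})|\in[\gamma_{kj},\gamma_{kj}+d^2]\pmod1\qquad\text{for all }j.
$$
Put $J_{N+k}=\lambda[0,d-d^2]$. Then (a) and (b) hold, and
$$
\lambda^{-1}\sum_i|J_i|\geq Nb+(1-d)\big(1-(N-1)b-Nd\big)\geq1+b-(N+1)d=1+b/2.\qedhere
$$
\end{proof}

Finally we compute the intensities of $\psi_*$. For $|y|\geq10$ and $R\geq10$, let
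$$
\omega(y)=\frac1{4|y|\log|y|\,(\log\log|y|)^{3/2}},\qquad M(R)=\int_{|y|>R}\omega(y)\de y=(\log\log R)^{-1/2}.
$$
The function $e^u\omega(e^u)$ changes by a factor $1+o(1)$ when a large $u$ is shifted by a bounded amount. Moreover, for fixed $t>1$,
\begin{equation}\label{eq:slow}
M(R)-M(R^t)\sim\tfrac12(\log t)\,M(R)^3\qquad(R\to\infty).
\end{equation}
Fix $\kappa\in C_c^\infty(-2,2)$ with $0\leq\kappa\leq1$ and $\kappa=1$ on $[-1,1]$.

\begin{proposition}\label{prop:tails}
Let $h\in\Sw$, $\psi=\psi_*+h$ and $\theta\in[0,\pi)$.
\begin{enumerate}
\item[(a)] The function $F_\theta\psi$ is smooth, $|(F_\theta\psi)'(y)|\leq C\jb y$, and $|F_\theta\psi(y)|^2\sim\omega(y)$ as $|y|\to\infty$.
\item[(b)] Let $\psi^r=\kappa(\cdot/r)\psi_*+h$. For large $r$ we have $F_\theta\psi^r=m+e$, where $m$ is smooth and vanishes for $|y|\geq r^2$, and
$$
|m|\leq(1+Cr^{-1/6})|F_\theta\psi|,\qquad\|e\|_*\leq Cr^{-1}.
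$$
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\psi_*=ae^{i\varphi}$ with $a(x)=\omega(\jb x)^{1/2}$ and $\varphi(x)=x^2\log\jb x$. Assume first that $\theta\neq0$, and put $Y(x)=x\cos\theta+\varphi'(x)\sin\theta$. Then
$$
Y(x)\sim2\sin\theta\,x\log|x|,\qquad Y'(x)\sim2\sin\theta\log|x|\qquad(|x|\to\infty).
$$
Let $f$ be a smooth amplitude with $|f^{(n)}(x)|\leq C_n\jb x^{s-n}$ for all $n$. By \eqref{eq:kernel}, $F_\theta(fe^{i\varphi})(y)$ is an oscillatory integral whose phase has derivative $(Y(x)-y)/\sin\theta$. Integration by parts shows that it is smooth in $y$.

For large $|y|$ there is exactly one stationary point $x_y$. In the region $|x-x_y|\geq|x_y|/4$ we have $|Y(x)-y|\geq c(|y|+|x|\log\jb x)$. After a smooth cutoff, this region contributes $O(|y|^{-n})$ for every $n$. In the region $|x-x_y|\leq|x_y|/2$ we substitute $x=x_yt$. Up to a constant, the phase becomes $x_y^2\log|x_y|$ times a function of $t$ which converges to $t^2-2t$ with all its derivatives. The stationary phase theorem \cite[Theorem 7.7.5]{Hormander} gives
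\begin{equation}\label{eq:stationary}
|F_\theta(fe^{i\varphi})(y)|=Y'(x_y)^{-1/2}\big(|f(x_y)|+O(|x_y|^{s-1})\big),
\end{equation}
with constants depending only on $\theta$, $s$ and the $C_n$.

Take $f=a$ and $s=-1/2$. Since $x_yY'(x_y)\sim y$ and $\log|x_y|\sim\log|y|$, we have $a(x_y)^2/Y'(x_y)\sim\omega(y)$. The rapidly decreasing term $F_\theta h$ does not affect this asymptotic relation. The derivative of $F_\theta\psi_*$ is $iF_\theta(P\cos\theta-Q\sin\theta)\psi_*$, to which \eqref{eq:stationary} applies with $s=1$. This proves (a).

The amplitudes $\kappa(\cdot/r)a$ satisfy the same bounds as $a$, uniformly in $r$. For $|y|\geq\sqrt r$ we have $|x_y|\geq r^{1/3}$, so \eqref{eq:stationary} yields
\begin{equation}\label{eq:truncation}
|F_\theta\psi^r(y)|\leq(1+Cr^{-1/6})|F_\theta\psi(y)|\qquad(|y|\geq\sqrt r).
\end{equation}
Put $\kappa_1(y)=\kappa(y/\sqrt r)$ and $\kappa_2(y)=\kappa(2y/r^2)$, and define
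$$
m=\kappa_1F_\theta\psi+(\kappa_2-\kappa_1)F_\theta\psi^r,\qquad
e=\kappa_1F_\theta(\psi^r-\psi)+(1-\kappa_2)F_\theta\psi^r .
$$
The bound on $m$ follows from \eqref{eq:truncation}. In the first term of $e$ we have $|y|\leq2\sqrt r$ and $|x|\geq r$, so $|Y(x)-y|\geq|x|$. In the second term, apart from the contribution of $h$, we have $|y|\geq r^2/2$ and $|x|\leq2r$, so $|Y(x)-y|\geq|y|/2$. Repeated integration by parts gives $\|e\|_*=O(r^{-n})$ for every $n$. For $\theta=0$, statement (a) and the bound \eqref{eq:truncation} are immediate, and the same $m$ and $e$ work.
\end{proof}

\section{Main results}

Fix $h\in\Sw$ and write $\psi=\psi_*+h$ and $\psi_j=F_j\psi$. From now on constants may also depend on $h$. We look for vectors $g$ with $|F_jg|\leq|\psi_j|$ for all $j$. If such a vector has zero \emph{deficit}
$$
T(g)=\|\psi\|^2-\|g\|^2,
$$
then all these inequalities are equalities almost everywhere.

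By Proposition \ref{prop:tails}(a), there is a compact interval $K$ outside which $|\psi_j(y)|\geq1/\jb y$ for all $j$. Suppose that $v\in\Sw$ and $F_jv=m_j+e_j$, where $e_j\in\Sw$ and $\|e_j\|_*\leq\delta$. Subtracting from $v$ the function $u$ of Proposition \ref{prop:interpolation}, and using \eqref{eq:H} outside $K$, we obtain $\tilde v\in\Sw$ with
\begin{equation}\label{eq:absorb}
\|H(\tilde v-v)\|\leq C\delta,\qquad|F_j\tilde v-m_j|\leq C\delta\,|\psi_j|\quad\text{on }\R\text{ for all }j.
\end{equation}

We now fix the parameters. With $b$ as in Proposition \ref{prop:packing}, let $\beta=b/4$ and $\eta=b/10$. Choose $0<\eps<1/10$ so small that
\begin{equation}\label{eq:eps}
(1+\eps)^2(1-\eta)\frac{1+2\eps}{1-2\eps}\leq(1-3\eps)^2,\qquad(1-\eta)(1+b/2)(1-2\eps)^2>1+\beta .
\end{equation}
Fix a packing as in Proposition \ref{prop:packing} with $\lambda\leq\eps$, and an integer $B$ with $\log20\leq\eps\log B$.

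\begin{definition}
Let $R>1/\eps$ be an integer. A function $g\in\Sw$ is \emph{$R$-admissible} if $\|Hg\|\leq R^3$ and, for all $j$,
$$
|F_jg|\leq(1-1/R)|\psi_j|\quad\text{on }\R,\qquad|F_jg|\leq(\eps-1/R)|\psi_j|\quad\text{for }|y|\geq R .
$$
\end{definition}

An $R$-admissible function is also $R^B$-admissible. It leaves the tails $|y|>R$, which have mass about $M(R)$, almost unused. The following proposition says that by spending an amount $\mu$ of these tails we can reduce the deficit by more than $\mu$.

\begin{proposition}\label{prop:step}
Let $R$ be sufficiently large, and put $\mu=M(R)-M(R^B)$. Suppose that $g$ is $R$-admissible and $T(g)\geq(1+\beta/2)M(R)$. Then there is $w\in\Sw$ such that:
\begin{enumerate}
\item[(a)] $\|Hw\|\leq R^{3B}$, and $g+\zeta w$ is $R^B$-admissible whenever $|\zeta|=1$;
\item[(b)] $|\ip vw|\leq1/R$ for all $v\in\Sw$ with $\|Hv\|\leq R^3$;
\item[(c)] $\|w\|^2\geq(1+\beta)\mu+2/R$.
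\end{enumerate}
\end{proposition}

\begin{proof}
All asymptotic statements refer to $R\to\infty$ and are uniform in $g$. By \eqref{eq:slow}, $\mu$ is comparable to $M(R)^3$, so every negative power of $R$ or of $\log R$ is $o(\mu)$.

\emph{Step 1: distant segments.} Let $C_0=\max_{i\neq j}|y_j(z_i)|^{-1}$. Consider those segments
$$
\sigma=\pm\{e^uz_i\mid u\in J_i+n\lambda\},\qquad1\leq i\leq L,\ n\in\Z,
$$
which lie in the annulus $C_0R^{20}\leq|z|\leq R^B/2$. We say that such a segment has type $i$. There are $O(\log R)$ of them. For each $j$, the projections $\sigma_j$ of the segments of type $i\neq j$ have disjoint interiors and lie in $R^{20}\leq|y|\leq R^B/2$.

Give $\sigma$ the weight $a_\sigma=(1-\eta)\int_\sigma\omega(|z|)\,|{\rm d}z|$. The slow variation of $e^u\omega(e^u)$, together with \eqref{eq:slow} and the choice of $B$, gives
\begin{equation}\label{eq:total}
\begin{split}
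\sum_\sigma a_\sigma&=(1-\eta)\Big(\lambda^{-1}\sum_i|J_i|+o(1)\Big)\big(M(R^{20})-M(R^B)\big)\\
&\geq(1-\eta)(1+b/2)(1-2\eps)\mu .
\end{split}
\end{equation}
In the same way, the segments of any one type $j\leq N$ have total weight at most $\mu$. On a single segment, $|z|$ varies by a factor at most $e^\lambda$. Hence slow variation and Proposition \ref{prop:tails}(a) give, for a segment of type $i\neq j$,
\begin{equation}\label{eq:density}
\frac{a_\sigma}{|\sigma_j|}\leq(1-\eta)(1+2\eps)|\psi_j(y)|^2\qquad(y\in\sigma_j).
\end{equation}
For a segment of type $j$, the projection $\sigma_j$ is the single point $0$. We shall spread its weight over the part of $[-R,R]$ where there is room.

\emph{Step 2: room in $[-R,R]$.} Put $D_j=|\psi_j|-|F_jg|$. We have
$$
\int_{-R}^R\big(|\psi_j|^2-|F_jg|^2\big)\geq T(g)-\int_{|y|>R}|\psi_j|^2\geq\frac\beta4M(R).
$$
The integrand on the left is at most $2|\psi_j|D_j$. By the Cauchy--Schwarz inequality,
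\begin{equation}\label{eq:room}
\int_{-R}^RD_j^2\geq cM(R)^2 .
\end{equation}
The function $D_j$ is bounded by a constant. By \eqref{eq:H} and Proposition \ref{prop:tails}(a), it is $CR^3$-Lipschitz on $[-R,R]$.

Divide $[-R,R]$ into cells of length $R^{-5}$, and keep those on which $\max D_j\geq1/R$. The other cells contribute at most $2/R$ to \eqref{eq:room}. On a cell that is kept, $d=\min D_j$ is at least half of $\max D_j$. Put $s=R^{-8}$ and cut from this cell as many intervals of length $16s/d^2$ as possible. Their number is at least $R^{-5}d^2/(32s)$.

We obtain a family $\mathcal I_j$ of intervals in $[-R,R]$ with disjoint interiors, such that
\begin{equation}\label{eq:inner}
|I|\geq cR^{-8},\qquad\frac s{|I|}\leq\frac{D_j(y)^2}{16}\qquad(y\in I\in\mathcal I_j).
\end{equation}
Their number satisfies
$$
s\cdot\#\mathcal I_j\geq\frac1{128}\Big(\int_{-R}^RD_j^2-\frac2R\Big)\geq\mu,
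$$
because $\mu=o(M(R)^2)$.

\emph{Step 3: tilting the exceptional segments.} From each segment $\sigma$ of type $j\leq N$, cut $\lfloor a_\sigma/s\rfloor$ consecutive pieces of length $s|\sigma|/a_\sigma$, and give each piece the weight $s$. This length is at least $R^{12}$, since $a_\sigma/|\sigma|\leq R^{-20}$. By Step 2, we can assign to the pieces of type $j$ distinct intervals $I\in\mathcal I_j$.

Shrink each piece about its midpoint by the factor $1-\eps$. Then move its two endpoints parallel to $(\cos\theta_j,\sin\theta_j)$ so that its $j$th projection becomes the assigned interval $I$. The endpoints move by at most $R$, which is negligible compared with $R^{12}$. For $k\neq j$, the $k$th projection of the new segment therefore lies inside that of the original piece, and has at least $1-2\eps$ times its length.

Let $\Sigma$ consist of these new segments and of the segments of type $i>N$. We continue to write $a_\sigma$ for the weights. The total weight is $O(\mu)$, and it differs from the sum in \eqref{eq:total} by $O(s\log R)$. There are at most $R^8$ segments in $\Sigma$, so
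\begin{equation}\label{eq:count}
\sum_{\sigma\in\Sigma}a_\sigma^{1/2}\leq R^4 .
\end{equation}
For each $j$, the intervals $\sigma_j$, $\sigma\in\Sigma$, have disjoint interiors. Every $\sigma\in\Sigma$ lies in the disc $|z|\leq R^B$ and satisfies $|\sigma||\sigma_j|\geq cR^{12}R^{-8}\geq R$.

\emph{Step 4: the function $w$.} Apply Proposition \ref{prop:packet}, with $X=R^B$ and $n=8B$, to obtain packets $\nu_\sigma$. Put
$$
w_0=\sum_{\sigma\in\Sigma}a_\sigma^{1/2}\nu_\sigma .
$$
Then $F_jw_0=m_j+e_j$, where $m_j$ is the sum of the main terms, which have disjoint supports. By \eqref{eq:count}, $\|e_j\|_*\leq R^{-2B}$. By \eqref{eq:inner}, \eqref{eq:density} and \eqref{eq:eps},
$$
|m_j|\leq\begin{cases}
D_j/2&\text{for }|y|\leq R,\\
(1-3\eps)|\psi_j|&\text{for }R<|y|<R^B,\\
0&\text{for }|y|\geq R^B.
\end{cases}
$$
Let $w=\tilde w_0$ be the corrected function in \eqref{eq:absorb}. Since $g$ is $R$-admissible, we have $D_j\geq|\psi_j|/R$. The triangle inequality now shows that $|F_j(g+\zeta w)|$ is at most $|\psi_j|$ times
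$$
1-\frac1{2R}+CR^{-2B},\qquad1-2\eps+CR^{-2B},\qquad\eps-\frac1R+CR^{-2B}
$$
in the three regions, respectively. Also $\|Hw\|\leq CR^{2B+4}$ by \eqref{eq:count}. This proves (a).

Every $\sigma\in\Sigma$ has a projection $\sigma_j$ contained in $|y|\geq R^{20}$. If $\|Hv\|\leq R^3$, then \eqref{eq:H} bounds the $L^2$ norm of $F_jv$ on this set by $CR^{-37}$. Computing each $\ip v{\nu_\sigma}$ in such a representation and using \eqref{eq:count}, we get
$$
|\ip vw|\leq CR^{-33}+CR^{3-2B}.
$$
This proves (b).

Finally, the main terms in $F_1w_0$ have disjoint supports, so
$$
\|w\|^2\geq(1-2\eps)\sum_{\sigma\in\Sigma}a_\sigma-O(R^{-2B}).
$$
Statement (c) follows from \eqref{eq:total} and the second inequality in \eqref{eq:eps}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\psi=\psi_*+h$, where $\psi_*$ is given by \eqref{eq:psi} and $h\in\Sw$ is arbitrary. For every finite set $\Theta\subset[0,\pi)$ there are infinitely many pairwise nonproportional functions $g\in L^2(\R)$ such that
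$$
|F_\theta g|=|F_\theta\psi|\quad\text{almost everywhere, for all }\theta\in\Theta .
$$
In particular, the pure states that no finite set of quadratures determines are dense in the set of all pure states.
\end{theorem}

\begin{proof}
Enlarging $\Theta$ if necessary, we may assume that $\Theta=\{\theta_1,\ldots,\theta_N\}$ with $N\geq2$. Let $r$ be a large integer, and put $R_0=r^2$ and $R_{k+1}=R_k^B$.

Apply \eqref{eq:absorb} to the function $\psi^r$ of Proposition \ref{prop:tails}(b), and multiply the result by $1-1/\log r$. Call this function $g_0$. Then
$$
|F_jg_0|\leq\Big(1-\frac1{2\log r}\Big)|\psi_j|\quad\text{on }\R,\qquad|F_jg_0|\leq\frac Cr|\psi_j|\quad\text{for }|y|\geq R_0,
$$
and $\|Hg_0\|\leq Cr^3$. Hence $g_0$ is $R_0$-admissible. Moreover, since $M(r)\sim M(r^2)$,
$$
0<T(g_0)\leq(1+o(1))M(r)+O(1/\log r)\leq(1+\beta)M(R_0).
$$

We construct by induction $R_k$-admissible functions $g_k$ with
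\begin{equation}\label{eq:induction}
T(g_k)\leq(1+\beta)M(R_k).
\end{equation}
If $T(g_k)<(1+\beta/2)M(R_k)$, put $g_{k+1}=g_k$. Then \eqref{eq:induction} persists, because $M(R^B)\sim M(R)$. Otherwise, let $w_k$ be given by Proposition \ref{prop:step}, and put $g_{k+1}=g_k+\zeta_kw_k$ with any $|\zeta_k|=1$. By parts (b) and (c) of that proposition,
$$
T(g_{k+1})\leq T(g_k)-\|w_k\|^2+2/R_k\leq T(g_k)-(1+\beta)\big(M(R_k)-M(R_{k+1})\big).
$$
So \eqref{eq:induction} persists in this case too.

We have $|F_jg_k|\leq|\psi_j|$ for all $j$ and $k$. By Proposition \ref{prop:compact}, a subsequence converges in $L^2(\R)$ to some $g$. This limit satisfies $|F_jg|\leq|\psi_j|$ and, by \eqref{eq:induction}, $\|g\|=\|\psi\|$. Therefore $|F_jg|=|\psi_j|$ almost everywhere for every $j$.

It remains to produce many different limits. Since $T(g_0)>0$ and $T(g_k)\to0$, there is a first index $k$ at which the second alternative occurs. Thus $g_k=g_0$. Take $\zeta_k=\zeta$, take all later phases equal to $1$, and call a resulting limit $g^\zeta$. The functions $g_0$ and $w_k$ do not depend on $\zeta$. By Proposition \ref{prop:step}(a) and (b), both have inner product at most $1/R_l$ in modulus with each later increment $w_l$, and $|\ip{g_0}{w_k}|\leq1/R_k$. Consequently
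$$
\ip{g_0}{g^\zeta}=\|g_0\|^2+O(1/R_k),\qquad\ip{w_k}{g^\zeta}=\zeta\|w_k\|^2+O(1/R_k).
$$
Here $\|g_0\|\geq\|\psi\|/2$ and $\|w_k\|^2\geq cM(R_k)^3$. So the argument of the ratio $\ip{w_k}{g^\zeta}/\ip{g_0}{g^\zeta}$ is $\arg\zeta+o(1)$ as $r\to\infty$, uniformly in $\zeta$. This ratio does not change when $g^\zeta$ is multiplied by a constant. Given $n$, let $\zeta$ run through the $n$th roots of unity and take $r$ large. We obtain $n$ pairwise nonproportional solutions, and $n$ is arbitrary.

For the last assertion, note that if $h\in\Sw$ is a unit vector, then the normalization of $\psi_*+th$ tends to $h$ as $t\to\infty$.
\end{proof}

The states in Theorem \ref{thm:main} are dense, but they are not typical. For a generic state, the three quadratures shown in \cite{CHST} to be insufficient are enough, and one need not even know in advance that the state is pure. The proof combines positivity with a comparison of leading coefficients, a device used for pairs of pure states in \cite[Theorem 5.5]{Jaming}. For a related generic result on spin systems, see \cite{AW}.

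\begin{theorem}\label{thm:generic}
Let $\theta_1,\theta_2,\theta_3\in[0,\pi)$ be distinct. The pure states which these angles determine among all states form a dense $G_\delta$ subset of the set of pure states, with respect to the trace norm.
\end{theorem}

\begin{proof}
For $\delta>0$, consider the pure states that share their three distributions with some state at distance at least $\delta$. By Proposition \ref{prop:compact}, they form a closed set. So the set in the statement is a $G_\delta$, and we only have to prove that it is dense.

By the proof of \cite[Proposition 4]{CHST}, the operator systems generated by any two triples of distinct quadratures are unitarily equivalent. Two states have the same distributions precisely when their difference annihilates the operator system. It is thus enough to treat one triple. We choose it close to $(0,\pi/3,2\pi/3)$, with $\theta_i-\theta_j\notin\pi\mathbb Q$ for $i\neq j$. We show that this triple determines every unit vector $f=\sum_{n\leq d}f_nh_n$, $f_d\neq0$, among all states.

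Let $\varrho=\sum_i\kb{v_i}{v_i}$ have the same three distributions as $\kb ff$. Each $v=v_i$ satisfies
$$
|F_{\theta_j}v(y)|\leq|F_{\theta_j}f(y)|\leq C\jb y^de^{-y^2/2}.
$$
Consider its Bargmann transform \cite{Folland},
$$
V(z)=\sum_n\ip{h_n}v\frac{z^n}{\sqrt{n!}}=\pi^{-1/4}\int e^{-z^2/2+\sqrt2zy-y^2/2}v(y)\de y .
$$
This is an entire function of order at most two, and the transform of $F_\theta v$ is $V(e^{-i\theta}z)$. The bound above gives $|V(e^{-i\theta_j}t)|\leq C(1+|t|)^d$ for real $t$. These three lines cut the plane into sectors of opening less than $\pi/2$. By the Phragm\'en--Lindel\"of principle, $V$ is a polynomial of degree at most $d$. Hence $\varrho$ is supported on the span of $h_0,\ldots,h_d$.

All the densities are now polynomials multiplied by $e^{-y^2}$. Comparing the coefficients of $y^{2d}$ gives $\ip{h_d}{\varrho h_d}=|f_d|^2$. Put $g=\varrho h_d/\overline{f_d}$. By the Cauchy--Schwarz inequality, $\varrho'=\varrho-\kb gg$ is positive. Moreover $\varrho'h_d=0$ and $\ip{h_d}g=f_d$.

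Let $d-k$ be the largest $n$ with $\ip{h_n}{g-f}\neq0$, and let $d-l$ be the largest $n$ with $\ip{h_n}{\varrho'h_n}>0$. We set $k=\infty$ or $l=\infty$ if there is no such $n$. Then $k,l\geq1$. Suppose that $\varrho\neq\kb ff$, so that $s=\min(k,2l)$ is finite. In the difference of the densities of $Q_\theta$ in the two states, the coefficient of $y^{2d-s}e^{-y^2}$ has the form
$$
\operatorname{Re}(A\,e^{is\theta})+A',
$$
with $A$ complex and $A'$ real. Here $A\neq0$ if $s=k$, and $A'>0$ if $s=2l$. This coefficient vanishes at $\theta_1,\theta_2,\theta_3$. But the points $e^{is\theta_j}$ are three distinct points of a circle, so they are not collinear. Hence $A=A'=0$, which is a contradiction.
\end{proof}

\section{Discussion}

Theorem \ref{thm:main} rules out adaptive tomography with finitely many quadratures. Consider a procedure that chooses each angle as a function of the exact distributions already obtained, and stops after finitely many steps. On the state defined by $\psi_*$ it uses some finite set $\Theta$. On each partner of $\psi_*$ for this set it makes the same choices and returns the same answer, so it cannot be correct on every pure state. Random angles do not restore uniqueness either, since every outcome of the draw leaves infinitely many states compatible with the data. The data cannot even certify that the state is pure, because a mixture of two partners has the same distributions.

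The theorem can also be read dynamically. The position density of a free particle at time $t$ is the distribution of $Q+tP$ in the initial state. Thus the solution of the free Schr\"odinger equation with initial datum $\psi_*$ is not determined by its modulus at any finite set of times. By \cite{PRT}, it is determined by its modulus on any interval of times.

The slow decay of $\psi_*$ is essential to our method. The gap between two consecutive scales has to carry only a small part of the mass spent in one step. That mass must in turn be small compared with the room found in \eqref{eq:room}. Both requirements are met because of \eqref{eq:slow}. As a result, $\psi_*$ has no finite moment of positive order, and in particular its energy is infinite. Theorem \ref{thm:generic} shows that a dense set of states of finite energy is determined by three quadratures. We do not know whether every pure state of finite energy is determined by some finite set of quadratures.

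\begin{thebibliography}{99}

\bibitem{AW} J.-P. Amiet and S. Weigert, Reconstructing a pure state of a spin $s$ through three Stern--Gerlach measurements, J. Phys. A 32 (1999), 2777--2784.

\bibitem{AJ} S. Andreys and P. Jaming, Zak transform and non-uniqueness in an extension of Pauli's phase retrieval problem, arXiv:1501.03905.

\bibitem{CHST} C. Carmeli, T. Heinosaari, J. Schultz and A. Toigo, Nonuniqueness of phase retrieval for three fractional Fourier transforms, Appl. Comput. Harmon. Anal. 39 (2015), 339--346; arXiv:1411.6874.

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi, Jr., The Euler equations as a differential inclusion, Ann. of Math. 170 (2009), 1417--1436.

\bibitem{FH} X. Fang and S. Hou, The Pauli problem for finitely many quadratures, arXiv:2612.01046.

\bibitem{Folland} G. B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

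\bibitem{Jaming} P. Jaming, Uniqueness results in an extension of Pauli's phase retrieval problem, Appl. Comput. Harmon. Anal. 37 (2014), 413--441; see also arXiv:1009.3418.

\bibitem{KLP} J. Kiukas, P. Lahti and J.-P. Pellonp\"a\"a, A proof for the informational completeness of the rotated quadrature observables, arXiv:0712.0291.

\bibitem{LOPT} L. Liehr, D. Omer, B. Pineau and M. A. Taylor, Informational completeness for pure quantum states: minimality and stability, arXiv:2612.01251.

\bibitem{Maretzke} S. Maretzke, A uniqueness result for propagation-based phase contrast imaging from a single measurement, arXiv:1409.4794.

\bibitem{Nash} J. Nash, $C^1$ isometric imbeddings, Ann. of Math. 60 (1954), 383--396.

\bibitem{Pauli} W. Pauli, Die allgemeinen Prinzipien der Wellenmechanik, in \emph{Handbuch der Physik}, Vol. 24, Springer, 1933.

\bibitem{PRT} B. Pineau, J. P. G. Ramos and M. A. Taylor, Phase retrieval for Schr\"odinger evolutions, arXiv:2609.30511.

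\bibitem{Reichenbach} H. Reichenbach, \emph{Philosophic Foundations of Quantum Mechanics}, University of California Press, 1944.

\end{thebibliography}

\end{document}
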